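\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\proof{{\it Proof.\ }}
\def\qed{\hfill$\Box$\vskip0.3em}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\LARGE\bf Robust $H_2$ Performance with Unknown Time-Varying Perturbations:
Exact Solution and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the worst case $H_2$ cost of a discrete-time linear system that is driven by white noise and closed by an unknown causal operator of gain at most one. The corresponding $H_\infty$ problem has an exact semidefinite solution, common to linear and nonlinear operators, whereas for the $H_2$ cost only bounds have been available. We regard the operator as an adversarial player and replace its constraints by quadratic penalties. For nonlinear operators nothing is lost: the worst case cost is given by a semidefinite program when there is one block, or when every block observes the noise. For linear operators no exact test exists. Using the theorem ${\rm MIP}^*={\rm RE}$, we show that the worst case cost is not computable for independent scalar blocks, and that no algorithm approximates it within any constant factor for a single repeated scalar block.
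\end{abstract}

\section{Introduction}

The $H_2$ norm measures the average effect of white noise on a linear system and is the index behind linear-quadratic-Gaussian (LQG) design. An LQG loop may have arbitrarily small stability margins \cite{D78}, so one needs to know how large this index can become when the model is wrong. The modeling error is usually placed in a feedback loop around a known plant
\begin{equation}\label{plant}
\begin{cases}
x_{t+1}=Ax_t+Gf_t+Dw_t,\qquad x_0=0,\\
z_t=Cx_t+D_zw_t,\\
e_t=C_ex_t+G_ef_t+D_ew_t.
\end{cases}
\end{equation}
Here $w$ is white noise and $f=\Delta(z)$, where $\Delta$ is an unknown causal block diagonal operator with $\ell^2$-gain at most one. The robust $H_2$ analysis problem is to find the supremum over $\Delta$ of
\begin{equation}\label{cost}
J(\Delta)=\limsup_{T\to\infty}\frac1T\,\E\sum_{t=0}^{T-1}|e_t|^2 .
\end{equation}
If \eqref{cost} is replaced by the $\ell^2$-gain from $w$ to $e$, the problem for time-varying $\Delta$ was settled in \cite{M93,S94}. Linear and nonlinear operators then give the same answer, and a linear matrix inequality (LMI) computes it. Repeated scalar blocks also admit an exact LMI test \cite{P96}. A test of this kind for \eqref{cost} has been sought since the early 1990s.

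Upper bounds for \eqref{cost} were derived by Riccati and multiplier methods in \cite{St93,F97} and by frequency domain methods in \cite{P99}; see \cite{PF00} for a survey. They can be conservative by a factor that grows with the dimension of the noise \cite{ST00}. The exact results known to us concern modified problems. In \cite{P99,SAPT02} the noise is replaced by a deterministic set of nearly white signals and $\Delta$ need not be causal. In \cite{PUS00,LZHM23} the gain bound is replaced by a constraint on expected energy, and the adversary is not restricted to observing $z$. Mixed $H_2/H_\infty$ design, for which \cite{MKHH24,PWTZ26} are recent references, guarantees robust stability but evaluates the cost, or a bound on it, for the nominal plant.

Negative results in robust control have mostly concerned other uncertainty models. Computing the structured singular value is NP-hard \cite{BYDM94}, yet parametric problems have convergent hierarchies of LMI bounds \cite{Sc05}. Boundedness of all products of two matrices is undecidable \cite{BT00}, yet the joint spectral radius can be computed to any accuracy. Time-varying dynamic uncertainty has been regarded as the tractable case.

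This paper determines whether an exact test for \eqref{cost} exists. For nonlinear blocks, we take a cue from the treatment of model uncertainty in mean field games by J.~Huang and M.~Huang \cite{HH17}. They view the unknown disturbance as an adversarial player whose effort is penalized instead of bounded (the soft-constraint approach of \cite{BB95}), and they solve two convex problems in sequence on an augmented state space. We likewise soften the gain bound, and show that a nonlinear adversary who keeps an energy balance as an extra state recovers the soft-constrained value under the hard constraint. For independent linear blocks, we drop the requirement that several blocks be equal, and let the plant itself charge a penalty. To the best of our knowledge the following three results are new:
\begin{itemize}
\item For nonlinear uncertainty, the worst case cost is given exactly by a semidefinite program if there is one block or if every block observes the noise (Theorem \ref{th:N}).
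\item For one repeated scalar linear block, no algorithm approximates the worst case cost within any constant factor (Theorem \ref{th:R} and Corollary \ref{cor:R}).
\item For independent scalar linear blocks, the worst case cost is not computable, and no computable sequence of upper bounds converges to it (Theorem \ref{th:L}). The same conclusion holds on a class of plants for which the nonlinear problem is solved exactly (Corollary \ref{cor:L}).
\end{itemize}

The negative results rest on the theorem ${\rm MIP}^*={\rm RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}, which was applied to optimization problems for traces in \cite{GH24}. Three smaller ideas are also borrowed: the covariance form of constrained LQG problems \cite{G10}, the scheme of saving energy before spending it from energy harvesting communication \cite{OU12}, and the representation of an ensemble of positive matrices by a measurement on an entangled state \cite{HJW93}. Nonlinear filters obeying a pathwise energy bound appear in \cite{HK97}.

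The paper proceeds as follows. Section \ref{sec:mod} defines the worst case costs. Section \ref{sec:soft} studies the soft-constrained problem, and Section \ref{sec:N} shows that it is exact for nonlinear uncertainty. Section \ref{sec:game} turns a nonlocal game into a problem about matrix contractions. Section \ref{sec:R} derives undecidability for a repeated block, and Section \ref{sec:L} extends it to independent blocks. Section \ref{sec:con} lists the cases that remain open.

\section{Linear Systems with Time-Varying Uncertainty}\label{sec:mod}

All signals are real sequences indexed by $t=0,1,\ldots$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $|x|_P^2=x^\top Px$, and $\|u\|_T^2=\sum_{t<T}|u_t|^2$. The unit delay is denoted by $S$. A contraction is a matrix of spectral norm at most one. For a real $d\times d$ matrix $X$, put
$$
\tau(X)=\tr(X)/d,\qquad \|X\|_\tau=\tau(X^\top X)^{1/2}.
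$$
Multiplication by a contraction on either side does not increase $\|\cdot\|_\tau$. The letter $c$ denotes a generic constant independent of $T$ and $\Delta$.

\subsection{The worst case costs}

In \eqref{plant} the vectors $w_t$ are independent with law $N(0,I)$. Partition $z=(z^1,\ldots,z^k)$ and $f=(f^1,\ldots,f^k)$. A superscript $i$ on a matrix selects the rows belonging to $z^i$. The uncertainty acts by $f^i=\Delta_i(z^i)$. The loop is well posed because $z_t$ does not depend directly on $f_t$.

\begin{defn}
A block $\Delta_i$ is admissible if $(\Delta_iu)_t$ is a Borel function of $u_0,\ldots,u_t$, and $\|\Delta_iu\|_T\le\|u\|_T$ for every sequence $u$ and every $T$.
\end{defn}

We consider three worst case costs. The cost $J^{\rm N}$ is the supremum of $J(\Delta)$ over all admissible blocks, and $J^{\rm L}$ is the supremum over linear admissible blocks. When all $z^i$ and $f^i$ are scalar, $J^{\rm R}$ is the supremum over $\Delta_1=\cdots=\Delta_k=\delta$ with $\delta$ linear and admissible. Clearly $J^{\rm R}\le J^{\rm L}\le J^{\rm N}$.

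Let $M$ be the map from $f$ to $z$ when $w=0$. We impose the scaled small gain condition, which characterizes uniform robust stability for independent blocks \cite{M93,S94}.

\medskip
({\bf H1}) The matrix $A$ is Schur stable, and there exist $\lambda_1,\ldots,\lambda_k>0$ and $r<1$ such that $\sum_i\lambda_i\|(Mf)^i\|_T^2\le r^2\sum_i\lambda_i\|f^i\|_T^2$ for all $f$ and $T$.
\medskip

In the norm weighted by $\lambda$, we have $\|f\|_T\le\|z\|_T\le r\|f\|_T+c\|w\|_T$. Hence, for all admissible blocks,
\begin{equation}\label{sg}
\|f\|_T+\|e\|_T\le c\|w\|_T ,
\end{equation}
and the worst case costs are finite.

\section{The Soft-Constrained Optimization Problem}\label{sec:soft}

\subsection{The information of the adversary}

Block $i$ observes only $z^i$. The next assumption gives all blocks the same information.

\medskip
({\bf H2}) Either (a) $k=1$ and $D_zD_z^\top>0$, or (b) every $D_z^i$ has full column rank.
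\medskip

Let $(x^\circ,z^\circ,e^\circ)$ solve \eqref{plant} with $f=0$. In case (a), let $\eta$ be the normalized innovation process of $z^\circ$. Its Kalman filter is described by $\Sigma_0=0$ and
\begin{align*}
K_t^z&=(C\Sigma_tC^\top+D_zD_z^\top)^{1/2},\\
K_t&=(A\Sigma_tC^\top+DD_z^\top)(K^z_t)^{-1},\qquad
K_t^e=(C_e\Sigma_tC^\top+D_eD_z^\top)(K^z_t)^{-1},\\
\Sigma_{t+1}&=A\Sigma_tA^\top+DD^\top-K_tK_t^\top,\qquad
j_t=\tr(C_e\Sigma_tC_e^\top+D_eD_e^\top)-|K_t^e|^2 .
\end{align*}
The Riccati map is monotone and $\Sigma_t$ is bounded by the covariance of $x_t^\circ$. So $\Sigma_t$ increases to the minimal nonnegative solution of the algebraic Riccati equation. In case (b), put $\eta=w$ and $(K_t,K_t^z,K_t^e,j_t)=(D,D_z,D_e,0)$.

In both cases the $\eta_t$ are independent with law $N(0,I)$, and $(K_t,K^z_t,K^e_t,j_t)$ has a limit $(K,K^z,K^e,j)$. Each of $K_t^{z,i}$ and $K^{z,i}$ has full column rank.

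\begin{lemma}\label{lem:inn}
Assume \emph{(H1)}--\emph{(H2)}. Let $\nu$ be a random element independent of $w$, and let $f_t=\pi_t(\eta_0,\ldots,\eta_t,\nu)$ be square integrable. Define
\begin{equation}\label{inn}
\hat x_{t+1}=A\hat x_t+Gf_t+K_t\eta_t,\qquad \hat x_0=0 .
\end{equation}
Then
\begin{equation}\label{inn2}
z_t=C\hat x_t+K^z_t\eta_t,\qquad \E|e_t|^2=j_t+\E|C_e\hat x_t+G_ef_t+K^e_t\eta_t|^2 .
\end{equation}
For each $i$, the vectors $\eta_0,\ldots,\eta_t$ can be recovered from $z^i_0,\ldots,z^i_t$ and $\nu$. Moreover, every family of admissible blocks generates an input $f$ of the above form.
\end{lemma}

\proof In case (b), $\hat x=x$ and \eqref{inn2} is immediate. In case (a), $\hat x_t=x_t-x^\circ_t+\E[x_t^\circ|\eta_0,\ldots,\eta_{t-1}]$, which gives the formula for $z_t$. The difference $e_t-(C_e\hat x_t+G_ef_t+K_t^e\eta_t)$ equals $e_t^\circ-\E[e_t^\circ|\eta_0,\ldots,\eta_t]$. It is independent of $(\eta_0,\ldots,\eta_t,\nu)$ and has mean zero and mean square $j_t$. This proves \eqref{inn2}.

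If $\eta_0,\ldots,\eta_{t-1}$ and $\nu$ are known, so is $\hat x_t$, and the equation $z_t^i=C^i\hat x_t+K_t^{z,i}\eta_t$ determines $\eta_t$. The last assertion follows by induction on $t$ and \eqref{sg}. \qed

\subsection{The two convex problems}

For $\xi=(x,f,\eta)$ define
\begin{align*}
x^+(\xi)&=Ax+Gf+K\eta,\\
q_e(\xi)&=|C_ex+G_ef+K^e\eta|^2,\qquad q_i(\xi)=|C^ix+K^{z,i}\eta|^2-|f^i|^2 .
\end{align*}
Fix prices $\lambda_i\ge0$, drop the gain bounds, and charge the adversary for violating them. On the limiting model $x_{t+1}=x^+(\xi_t)$, the adversary faces the problem
$$
({\bf P1})\quad \mbox{maximize}_{f}\quad \limsup_{T\to\infty}\frac1T\,\E\sum_{t<T}\Big[q_e(\xi_t)+\sum_i\lambda_iq_i(\xi_t)\Big],
$$
where $f$ is adapted to $\eta$ and has finite average power. For suitably large prices, (H1) makes this problem uniformly concave. Its value is at most $\tr Y$ whenever symmetric matrices $P,Y$ and a matrix $Z$ satisfy
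\begin{equation}\label{lmi}
q_e(\xi)+\sum_i\lambda_iq_i(\xi)+|x^+(\xi)|_P^2-|x|_P^2\le \eta^\top Y\eta+2\eta^\top Zx\quad\mbox{for all }\xi .
\end{equation}
The second problem chooses the prices together with this certificate:
$$
({\bf P2})\quad \mbox{minimize}\quad \tr Y\quad\mbox{over }(\lambda,P,Y,Z)\mbox{ satisfying }\lambda\ge0\mbox{ and }\eqref{lmi}.
$$
This is a semidefinite program. Denote its value by $v^*$.

For a matrix $\Xi\ge0$ and a quadratic form $q$, write $\langle q,\Xi\rangle=\E q(\xi)$, where $\xi\sim N(0,\Xi)$. Call $\Xi$ \emph{stationary} if
\begin{equation}\label{stat}
\E\eta\eta^\top=I,\qquad \E x\eta^\top=0,\qquad \E xx^\top=\E x^+(\xi)x^+(\xi)^\top .
\end{equation}

\begin{lemma}\label{lem:dual}
Assume \emph{(H1)}--\emph{(H2)}. There exists a stationary $\Xi^*$ such that $\langle q_e,\Xi^*\rangle=v^*$ and $\langle q_i,\Xi^*\rangle\ge0$ for all $i$.
\end{lemma}

\proof The dual of (P2) maximizes $\langle q_e,\Xi\rangle$ over stationary $\Xi$ with $\langle q_i,\Xi\rangle\ge0$. The input $f=0$ gives a feasible point of the dual, so (P2) is bounded below. By the conic duality theorem \cite{BN01}, it suffices to show that (P2) is strictly feasible.

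Multiply the weights in (H1) by a large constant. The Hermitian form $q_e+\sum_i\lambda_iq_i$, evaluated at $((\zeta I-A)^{-1}Gf,f,0)$, is then negative definite in $f$ for all $|\zeta|=1$. The strict Kalman--Yakubovich--Popov lemma \cite{R96} gives a symmetric $P$ for which the left side of \eqref{lmi} is negative definite on $\{\eta=0\}$. Take $Z=0$ and let $Y$ be a large multiple of $I$. \qed

\section{The Worst Case Cost under Nonlinear Uncertainty}\label{sec:N}

The result of this section is that softening the gain bounds introduces no conservatism.

\begin{theorem}\label{th:N}
Assume \emph{(H1)}--\emph{(H2)}. Then $J^{\rm N}=j+v^*$. \qed
\end{theorem}

Three lemmas prepare the proof. All are stated under (H1)--(H2).

\begin{lemma}\label{lem:up}
We have $J^{\rm N}\le j+v^*$.
\end{lemma}

\proof Fix admissible blocks and a feasible point of (P2). Setting $f=0$ and $\eta=0$ in \eqref{lmi} gives $A^\top PA\le P$, so $P\ge0$.

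Let $\xi_t=(\hat x_t,f_t,\eta_t)$. By \eqref{sg} and \eqref{inn}, $\E\|\xi\|_T^2\le cT$. Evaluate \eqref{lmi} at $\xi_t$, sum over $t<T$ and take expectations, using $\E\eta_t^\top Z\hat x_t=0$. By the Cauchy--Schwarz inequality, replacing the limiting gains by $K_t,K_t^z,K_t^e$ changes the sum by $o(T)$. Lemma \ref{lem:inn} then gives
$$
\E\|e\|_T^2+\sum_i\lambda_i\E\big(\|z^i\|_T^2-\|f^i\|_T^2\big)+\E|\hat x_T|_P^2\le T(j+\tr Y)+o(T).
$$
The second and third terms on the left are nonnegative. \qed

\begin{lemma}\label{lem:pol}
For each $\varepsilon>0$ there exist $\Theta_1$, $\Theta_2$ and $\Sigma_\nu$ with the following property. The matrix $A+G\Theta_1$ is Schur stable, and under the policy
\begin{equation}\label{pol}
f_t=\Theta_1x_t+\Theta_2\eta_t+\nu_t,
\end{equation}
where the $\nu_t\sim N(0,\Sigma_\nu)$ are independent of each other and of $w$, the steady state covariance $\Xi$ of the limiting model satisfies $\langle q_e,\Xi\rangle\ge v^*-\varepsilon$ and $\langle q_i,\Xi\rangle>0$ for all $i$.
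\end{lemma}

\proof Let $\Xi^0$ be the steady state covariance when $f$ is an independent white noise with covariance $\rho^2I$. Since $K^{z,i}\ne0$, we have $\langle q_i,\Xi^0\rangle>0$ for all $i$ if $\rho>0$ is small. For small $\vartheta>0$, the matrix $\Xi=(1-\vartheta)\Xi^*+\vartheta\Xi^0$ is stationary and satisfies the required inequalities.

For $\xi\sim N(0,\Xi)$, linear regression gives $f=\Theta_1x+\Theta_2\eta+\nu$ with $\nu$ independent of $(x,\eta)$. Since $\Xi\ge\vartheta\Xi^0$, the covariance of $\nu$ satisfies $\Sigma_\nu\ge\vartheta\rho^2I$. With $A_c=A+G\Theta_1$ and $X=\E xx^\top$, condition \eqref{stat} reads
\begin{equation}\label{lyap}
X=A_cXA_c^\top+(K+G\Theta_2)(K+G\Theta_2)^\top+G\Sigma_\nu G^\top .
\end{equation}
Suppose that $u$ is a left eigenvector of $A_c$ with eigenvalue of modulus at least one. Then \eqref{lyap} forces $uG=0$, so $u$ is a left eigenvector of $A$ with the same eigenvalue. This contradicts (H1). Hence $A_c$ is Schur stable, \eqref{lyap} has a unique solution, and $\Xi$ is the steady state covariance. \qed

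The policy \eqref{pol} respects the gain bounds only on average. We now let the adversary accumulate energy before using it. Let $(\hat x^*,f^*,z^*)$ be generated by \eqref{inn}, \eqref{inn2} and \eqref{pol}, with $\hat x^*_t$ in place of $x_t$. For $t_0\ge1$, consider the input
\begin{equation}\label{save}
f_t=0\quad(t<t_0),\qquad f_t=f_t^*\quad(t\ge t_0).
\end{equation}
Let $\Omega_{t_0}$ be the event that, under \eqref{save}, $\|f^i\|_T\le\|z^i\|_T$ for all $i$ and $T$.

\begin{lemma}\label{lem:save}
We have $\mathbb P(\Omega_{t_0})\to1$ as $t_0\to\infty$. For each $t_0$, the output $\tilde e$ under \eqref{save} satisfies $\E|\tilde e_t|^2\to j+\langle q_e,\Xi\rangle$ as $t\to\infty$. Moreover, $\sup_{t,t_0}\E|\tilde e_t|^4<\infty$.
\end{lemma}

\proof See Appendix A. \qed

{\bf Proof of Theorem \ref{th:N}.} For each value of the sequence $\nu$, define blocks $\Delta_i^\nu$ as follows. Block $i$ reconstructs $\eta_t$ from its input as in Lemma \ref{lem:inn}, on the assumption that all blocks follow \eqref{save}, and computes the prescribed $f_t^i$. It outputs this value if doing so keeps $\|f^i\|_{t+1}\le\|z^i\|_{t+1}$, and outputs zero otherwise. A zero output always preserves the inequality, so the block is admissible.

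On $\Omega_{t_0}$, induction on $t$ shows that all blocks follow \eqref{save} forever. The closed-loop output therefore satisfies
$$
\E|e_t|^2\ge\E\big[|\tilde e_t|^21_{\Omega_{t_0}}\big]\ge \E|\tilde e_t|^2-c\,\mathbb P(\Omega_{t_0}^c)^{1/2},
$$
where $c$ does not depend on $t_0$. By \eqref{sg}, $T^{-1}\E[\|e\|_T^2\,|\,\nu]$ is uniformly bounded. The reverse Fatou lemma gives
$$
J^{\rm N}\ge \E J(\Delta^\nu)\ge j+v^*-\varepsilon-c\,\mathbb P(\Omega_{t_0}^c)^{1/2}.
$$
Let $t_0\to\infty$ and then $\varepsilon\to0$, and combine the result with Lemma \ref{lem:up}. \qed

The first example below shows that the Kalman filter cannot be omitted. The second shows that linear and nonlinear uncertainty differ.

\begin{example}
Let $z_t=w_t^1+w_t^2$ and $e_t=f_t+w_t^1$. Then $K^z=\sqrt2$, $K^e=1/\sqrt2$ and $j=1/2$. Condition \eqref{lmi} reduces to $\lambda>1$ and $Y\ge2\lambda+\lambda/(2\lambda-2)$. The minimum is $v^*=9/2$, so $J^{\rm N}=5$. An adversary observing $w$ would obtain $(1+\sqrt2)^2\approx5.83$.
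\end{example}

\begin{example}
Let $z_t=w_t$ and $e_t=f_t+f_{t-1}$, with state $x_t=f_{t-1}$. Condition \eqref{lmi} forces $Y\ge\lambda\ge4$, and it holds for $Y=\lambda=4$, $P=2$, $Z=0$. So $J^{\rm N}=4$. For linear $\Delta$, the covariance of $(f_0,\ldots,f_{T-1})$ is at most $I$, which gives $J^{\rm L}=2$.
\end{example}

\section{A Nonlocal Game for the Linear Adversary}\label{sec:game}

Let $X$ be a causal linear operator on scalar sequences, and let $X_T$ be the lower triangular $T\times T$ matrix describing its action up to time $T-1$. For causal linear $X,X'$ and scalar white noise $w$,
\begin{equation}\label{comp}
(XX')_T=X_TX'_T,\qquad \frac1T\,\E\|Xw\|_T^2=\|X_T\|_\tau^2 .
\end{equation}
If $X$ is admissible, $X_T$ is a contraction. A linear adversary thus optimizes a normalized trace over contractions of unbounded size. We connect this problem with nonlocal games. In this section $x$ and $y$ denote questions.

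A game consists of a finite set of questions, a finite set of answers, a rational probability distribution $\mu$ on pairs of questions, and a set $\mathcal W$ of winning tuples $(x,y,a,b)$. A measurement is a family $(E_a)$ of positive semi-definite matrices with sum $I$. We use ${\rm MIP}^*={\rm RE}$ in the following form. Part (i) expresses that the perfect strategy in \cite{JNVWY} can be taken to use projective measurements on a maximally entangled state.

\begin{theorem}[\cite{JNVWY}]\label{th:mip}
There is an algorithm which maps each Turing machine $\mathcal M$ to a game with the following properties.

\emph{(i)} If $\mathcal M$ halts, there exist $d$ and measurements $(\bar E^x_a)_a$, $(\bar F^y_b)_b$ consisting of orthogonal projections on $\mathbb C^d$ such that $\tr(\bar E_a^x\bar F_b^y)=0$ whenever $\mu(x,y)>0$ and $(x,y,a,b)\notin\mathcal W$.

\emph{(ii)} If $\mathcal M$ does not halt, then for every $d$, every unit vector $\psi\in\mathbb C^d\otimes\mathbb C^d$ and all measurements $(E^x_a)_a$, $(F^y_b)_b$,
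$$
\sum_{(x,y,a,b)\in\mathcal W}\mu(x,y)\,\langle\psi,(E^x_a\otimes F^y_b)\psi\rangle\le\frac12 .
$$
\end{theorem}

In (i), $\tr(\bar E\bar F)=0$ implies $\bar F\bar E=0$. The projections may be taken real after identifying $\mathbb C^d$ with $\mathbb R^{2d}$. Part (ii) remains true for families with sum at most $I$, since these can be completed to measurements. For real symmetric matrices $R$, $E_a^x$, $F_b^y$, we take $\psi$ proportional to the array of entries of $R$ and obtain
\begin{equation}\label{sound}
\sum_{(x,y,a,b)\in\mathcal W}\mu(x,y)\,\tau(F^y_bRE^x_aR)\le\frac12\,\tau(R^2).
\end{equation}

Let $n_q$ be the number of questions. By adding answers that always lose, we may assume that the answer set is $\{0,1\}^s$. Put $n_a=2^s$, $N=n_qn_a$ and $\chi_a(l)=(-1)^{a\cdot l}$ for $a,l\in\{0,1\}^s$. Given $2N$ square matrices $U_{x,l}$ and $V_{y,l}$ of the same size, define
$$
\hat U^x_a=\frac1{n_a}\sum_l\chi_a(l)U_{x,l},\qquad \hat V^y_b=\frac1{n_a}\sum_l\chi_b(l)V_{y,l}.
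$$
Let $\kappa$ range over the tuples $(x,y,a,b)$ which belong to $\mathcal W$ or have $\mu(x,y)=0$. Using indices $\alpha,\beta\in\{1,\ldots,N\}$ for the matrices $U$ and $V$, set
\begin{equation}\label{Gam}
\Gamma_\kappa=\frac1{n_q}\hat V^y_b\hat U^x_a=\sum_{\beta,\alpha}c_\kappa(\beta,\alpha)V_\beta U_\alpha,\qquad
\Phi(\rho)=\sum_\kappa\Gamma_\kappa\rho\,\Gamma_\kappa^\top .
\end{equation}
The coefficients $c_\kappa(\beta,\alpha)$ are rational and computable from $\mathcal M$. Finally, let $\theta=1/(200n_q^4)$.

\begin{lemma}\label{lem:core}
\emph{(i)} If $\mathcal M$ halts, there exist real orthogonal matrices $U_\alpha,V_\beta$ for which $\Phi(I)=I$.

\emph{(ii)} If $\mathcal M$ does not halt, then for all real contractions $U_\alpha,V_\beta$ of any size and all $m\ge1$,
\begin{equation}\label{decay}
\sum_{\kappa_1,\ldots,\kappa_m}\|\Gamma_{\kappa_m}\cdots\Gamma_{\kappa_1}\|_\tau^2=\tau(\Phi^m(I))\le(1-\theta)^m .
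\end{equation}
\end{lemma}

\proof (i) The matrices $U_{x,l}=\sum_a\chi_a(l)\bar E^x_a$ and $V_{y,l}=\sum_b\chi_b(l)\bar F^y_b$ are orthogonal. They give $\hat U^x_a=\bar E^x_a$ and $\hat V^y_b=\bar F_b^y$. The tuples omitted in \eqref{Gam} have $\bar F^y_b\bar E^x_a=0$. Hence
$$
\Phi(I)=\frac1{n_q^2}\sum_{x,y}\sum_{a,b}\bar F^y_b\bar E^x_a\bar F^y_b=I .
$$

(ii) We claim that $\tau(\sigma\Phi(\rho))\le1-\theta$ for all $\rho,\sigma\ge0$ with $\|\rho\|_\tau=\|\sigma\|_\tau=1$. Taking $\sigma$ proportional to $\Phi(\rho)$ then gives $\|\Phi(\rho)\|_\tau\le(1-\theta)\|\rho\|_\tau$ for all $\rho\ge0$. Iteration and the inequality $\tau(X)\le\|X\|_\tau$ yield \eqref{decay}.

To prove the claim, define the positive semi-definite matrices
$$
\rho^x_a=\hat U^x_a\rho\,(\hat U_a^x)^\top,\qquad \sigma^y_b=(\hat V^y_b)^\top\sigma\hat V^y_b .
$$
By orthogonality of the characters,
$$
\rho^x:=\sum_a\rho_a^x=\frac1{n_a}\sum_lU_{x,l}\,\rho\,U_{x,l}^\top,\qquad
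\sigma^y:=\sum_b\sigma^y_b=\frac1{n_a}\sum_lV_{y,l}^\top\sigma V_{y,l}.
$$
So $\|\rho^x\|_\tau\le1$ and $\|\sigma^y\|_\tau\le1$. Let $p_{xy}$ be the sum of $\tau(\sigma_b^y\rho_a^x)$ over those $(a,b)$ for which $(x,y,a,b)$ occurs in \eqref{Gam}. Then
$$
\tau(\sigma\Phi(\rho))=\frac1{n_q^2}\sum_{x,y}p_{xy},\qquad p_{xy}\le\tau(\sigma^y\rho^x)\le1 .
$$

Suppose the claim fails. Then $p_{xy}\ge1-n_q^2\theta\ge0.995$ for all $x,y$, and
$$
\|\rho^x-\sigma^y\|_\tau^2\le2-2p_{xy}\le2n_q^2\theta=(10n_q)^{-2}.
$$
Fix a question $x_0$. Write ${\rm abs}(X)=(X^2)^{1/2}$ for symmetric $X$, and put
$$
R=\rho^{x_0}+\sum_x{\rm abs}(\rho^x-\rho^{x_0})+\sum_y{\rm abs}(\sigma^y-\rho^{x_0}).
$$
Then $R\ge\rho^x$ and $R\ge\sigma^y$ for all $x,y$, and $\|R\|_\tau\le1+0.2+0.1=1.3$.

With the inverse taken on the range of $R$, define
$$
E^x_a=R^{-1/2}\rho^x_aR^{-1/2},\qquad F^y_b=R^{-1/2}\sigma^y_bR^{-1/2}.
$$
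These matrices are positive semi-definite and satisfy $\sum_aE^x_a\le I$ and $\sum_bF^y_b\le I$. Also $\tau(\sigma^y_b\rho^x_a)=\tau(F^y_bRE^x_aR)$. Now \eqref{sound} gives
$$
0.995\le\sum_{x,y}\mu(x,y)p_{xy}\le\frac12(1.3)^2=0.845,
$$
a contradiction. \qed

\section{Undecidability under Linear Uncertainty}\label{sec:R}

The adversary now has a single scalar operator $\delta$ at its disposal. The delays of the plant will turn it into the $2N$ matrices of Lemma \ref{lem:core}.

\begin{theorem}\label{th:R}
There is an algorithm which, given a Turing machine $\mathcal M$ and a rational $\varepsilon>0$, produces a plant \eqref{plant} with rational entries, scalar noise and nilpotent $A$, satisfying \emph{(H1)}, such that
$$
J^{\rm R}\ge1\ \mbox{ if $\mathcal M$ halts},\qquad J^{\rm R}\le\varepsilon\ \mbox{ if $\mathcal M$ does not halt}.
$$
\end{theorem}

\proof Step 1. We construct the plant. Let $L=2N$, and choose $m$ with $L^2(1-\theta)^m\le\varepsilon$. Define
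$$
X_s=S^{L-s}\delta S^s,\qquad 0\le s<L .
$$
Form the operators $\Gamma_\kappa$ of \eqref{Gam} with $X_0,\ldots,X_{N-1}$ in place of the $U_\alpha$ and $X_N,\ldots,X_{L-1}$ in place of the $V_\beta$. The output is to have the components
\begin{equation}\label{out}
e^{\kappa_1\ldots\kappa_m}=L\,\Gamma_{\kappa_m}\cdots\Gamma_{\kappa_1}w .
\end{equation}

To realize \eqref{out}, use one copy of $\delta$ for each string $s_1\ldots s_n$ over $\{0,\ldots,L-1\}$ with $1\le n\le2m$. Its input is
$$
z^{s_1}=S^{s_1}w,\qquad z^{s_1\ldots s_n}=S^{s_n+L-s_{n-1}}f^{s_1\ldots s_{n-1}}\quad(n\ge2).
$$
Then $S^{L-s_n}f^{s_1\ldots s_n}=X_{s_n}\cdots X_{s_1}w$, and \eqref{out} is a rational linear combination of these signals with $n=2m$. Every link from $f$ to $z$ contains at least one delay, so shift registers give a realization \eqref{plant} with nilpotent $A$. Condition (H1) holds with $r^2=1/2$ and the weight $(2L)^{-n}$ on strings of length $n$.

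Step 2. Suppose $\mathcal M$ does not halt. For every linear admissible $\delta$, the matrices $(X_s)_T$ are contractions. By \eqref{comp} and \eqref{decay},
$$
\frac1T\,\E\|e\|_T^2\le L^2(1-\theta)^m\le\varepsilon\qquad\mbox{for all }T .
$$

Step 3. Suppose $\mathcal M$ halts. List the $d\times d$ orthogonal matrices of Lemma \ref{lem:core}(i) as $O_0,\ldots,O_{L-1}$, in the order used in Step 1. Write each time as
$$
t=L(dh+i)+s,\qquad h\ge0,\quad 0\le i<d,\quad 0\le s<L .
$$
Call $h$ the frame and $s$ the phase. For a sequence $u$, let $u[h,s]\in\mathbb R^d$ collect its entries in frame $h$ and phase $s$. Define an isometry $\delta_0$ by
$$
(\delta_0u)[h+2,s]=O_su[h,s],
$$
with zero output in frames $0$ and $1$. Each output entry depends only on inputs more than $Ld$ steps earlier. Therefore $S^L\delta=\delta_0$ defines a causal isometry $\delta$, which is admissible.

Let $u$ be supported on phase $0$. Then $S^su$ is supported on phase $s$, and $S^sX_su=\delta_0S^su$. It follows that $X_su$ is supported on phase $0$ and that
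$$
(X_su)[h+2,0]=O_su[h,0].
$$
Hence the responses of \eqref{out} to the $d$ unit impulses in frame $h$ and phase $0$ lie in frame $h+4m$. Their total energy is $L^2d\,\tau(\Phi^m(I))=L^2d$.

Now $\E\|e\|_T^2$ is the sum of the energies before time $T$ of the responses to all unit impulses, and a frame has $Ld$ steps. We conclude that $J(\delta I)\ge L\ge1$. \qed

\begin{corollary}\label{cor:R}
Let $\gamma\ge1$ be any constant. No algorithm, given a plant with rational entries satisfying \emph{(H1)}, lists rational upper bounds of $J^{\rm R}$ whose infimum is at most $\gamma J^{\rm R}$. In particular, no algorithm approximates $J^{\rm R}$ within a constant factor.
\end{corollary}

\proof Apply Theorem \ref{th:R} with $\varepsilon<1/\gamma$. Some listed bound is less than $1$ if and only if $\mathcal M$ does not halt. The nonhalting machines would thus be recursively enumerable, which is false. An approximation within a rational factor $\gamma_0$ would yield an upper bound within the factor $\gamma_0^2$. \qed

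\section{Further Generalization to Independent Blocks}\label{sec:L}

Theorem \ref{th:R} relies on the constraint that all copies of $\delta$ are equal. This section removes the constraint by building a quadratic penalty for it into the cost.

\begin{theorem}\label{th:L}
There is an algorithm which, given a Turing machine $\mathcal M$, produces rational numbers $\gamma_1<\gamma_2$ and a plant \eqref{plant} with rational entries, scalar blocks and $A=0$, satisfying \emph{(H1)}, such that
$$
J^{\rm L}\ge\gamma_2\ \mbox{ if $\mathcal M$ halts},\qquad J^{\rm L}\le\gamma_1\ \mbox{ if $\mathcal M$ does not halt}.
$$
Consequently, no algorithm lists upper bounds converging to $J^{\rm L}$ for all such plants, and no algorithm computes $J^{\rm L}$ to prescribed accuracy.
\end{theorem}

\proof Step 1. Let $\bar c^2=\sum_{\kappa,\beta,\alpha}c_\kappa(\beta,\alpha)^2$, and choose an integer $g$ with
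$$
g^2\ge2(2\bar c^2+N^2)/\theta .
$$
We use three disjoint families of scalar blocks, $\Delta_\alpha$, $\Delta_\beta$ and $\Delta_{\beta\alpha}$, for $1\le\alpha,\beta\le N$. The noise has components $w^0$ and $w^{\beta\alpha}$. The inputs of the blocks are
$$
z^\alpha=w^0,\qquad z^\beta=\sum_\alpha w^{\beta\alpha},\qquad z^{\beta\alpha}=w^{\beta\alpha}+g^{-2}Sf^\alpha ,
$$
and the outputs of the plant are
$$
e^{\beta\alpha}=f^{\beta\alpha}+f^\beta,\qquad e^\kappa=g\sum_{\beta,\alpha}c_\kappa(\beta,\alpha)f^{\beta\alpha}.
$$
The state consists of the signals $Sf^\alpha$, so $A=0$. The gain of $M$ is $\sqrt N g^{-2}<1$, so (H1) holds with unit weights. Put
$$
J_0=N^2(N+3)+g^2\bar c^2,\qquad \gamma_1=J_0+g^{-2}(1-\theta/2),\qquad \gamma_2=J_0+g^{-2}.
$$

For linear admissible blocks and fixed $T$, consider the contractions
$$
U_\alpha=(S\Delta_\alpha)_T,\qquad V_\beta=(\Delta_\beta)_T,\qquad V_{\beta\alpha}=(\Delta_{\beta\alpha})_T .
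$$
The noise components are independent, so their contributions add. By \eqref{comp},
\begin{align}
\frac1T\,\E\|e\|_T^2={}&\sum_{\beta,\alpha}\Big[\|V_{\beta\alpha}+V_\beta\|_\tau^2+(N-1)\|V_\beta\|_\tau^2
+g^2\|V_{\beta\alpha}\|_\tau^2\sum_\kappa c_\kappa(\beta,\alpha)^2\Big]\nonumber\\
&+g^{-4}\sum_{\beta,\alpha}\|V_{\beta\alpha}U_\alpha\|_\tau^2+g^{-2}\Pi,\label{exp}
\end{align}
where
$$
\Pi=\sum_\kappa\Big\|\sum_{\beta,\alpha}c_\kappa(\beta,\alpha)V_{\beta\alpha}U_\alpha\Big\|_\tau^2 .
$$
The first line of \eqref{exp} comes from the $w^{\beta\alpha}$ and the second from $w^0$.

Step 2. Suppose $\mathcal M$ does not halt. Measure the disagreement of the copies by $\varrho^2=\sum_{\beta,\alpha}\|V_{\beta\alpha}-V_\beta\|_\tau^2$. By the parallelogram law, the first line of \eqref{exp} is at most $J_0-\varrho^2$. This is the penalty.

If every $V_{\beta\alpha}$ is replaced by $V_\beta$, then $\Pi$ becomes $\tau(\Phi(I))$, which is at most $1-\theta$ by \eqref{decay}. The triangle and Cauchy--Schwarz inequalities therefore give
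$$
\Pi\le\big(\sqrt{1-\theta}+\bar c\varrho\big)^2\le1-\theta+2\bar c\varrho+\bar c^2\varrho^2 .
$$
Since $g^2\ge2\bar c^2$, we obtain
$$
\frac1T\,\E\|e\|_T^2\le J_0+g^{-2}(1-\theta)+N^2g^{-4}+\Big[2\bar cg^{-2}\varrho-\frac12\varrho^2\Big].
$$
The bracket is concave in $\varrho$ with maximum $2\bar c^2g^{-4}$. By the choice of $g$, the right side is at most $\gamma_1$.

Step 3. Suppose $\mathcal M$ halts, and take the $d\times d$ orthogonal matrices $U_\alpha,V_\beta$ of Lemma \ref{lem:core}(i). Split time into frames of length $d$. For an orthogonal matrix $O$, let $\tilde O$ be the isometry which multiplies frame $h$ of its input by $O$ and outputs the result in frame $h+2$. The relations
$$
\Delta_\beta=\Delta_{\beta\alpha}=\tilde V_\beta,\qquad S\Delta_\alpha=\tilde U_\alpha
$$
define causal isometries. As $T\to\infty$, the first line of \eqref{exp} tends to $J_0$, and $\Pi$ tends to $\tau(\Phi(I))=1$. Hence $J^{\rm L}\ge\gamma_2$.

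The last assertion follows as in Corollary \ref{cor:R}, with the threshold $\gamma_2$. \qed

The final result places the positive and negative answers on the same plants.

\begin{corollary}\label{cor:L}
Consider plants with rational entries satisfying \emph{(H1)} and \emph{(H2)(b)}. Then $J^{\rm N}$ is the value of a semidefinite program with rational data, while no algorithm lists upper bounds converging to $J^{\rm L}$.
\end{corollary}

\proof The first assertion is Theorem \ref{th:N}. For the second, take the plant of Theorem \ref{th:L}, which has $k=N^2+2N$ blocks. Replace each $z^i$ by $(z^i,\rho w)$ with rational $\rho>0$. Then (H1) and (H2)(b) hold.

A linear admissible block now gives $f^i=\Delta_iz^i+\rho\Delta_i'w$, with $\Delta_i$ and $\Delta_i'$ linear and admissible. The choice $\Delta_i'=0$ is allowed, so $J^{\rm L}$ does not decrease. Since $(\Delta M)^2=0$ and $M$ has gain less than one, the added terms change $f$ by at most $2\rho\sqrt k\|w\|_T$ in the norm $\|\cdot\|_T$. As $e=G_ef$, the number $(J^{\rm L})^{1/2}$ increases by at most $2\rho|G_e|\sqrt{k(N^2+1)}$. We can therefore compute a $\rho$ for which $J^{\rm L}<\gamma_2$ if and only if $\mathcal M$ does not halt. \qed

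\section{Conclusion}\label{sec:con}

This paper answers the question of an exact robust $H_2$ test for causal time-varying uncertainty in discrete time. For nonlinear blocks with common information, the soft-constrained problem is exact and is solved by a semidefinite program. For linear blocks, no such test exists, whether it is based on multipliers, on a hierarchy of relaxations or on any other algorithm. With a repeated block, every computable upper bound is conservative by an unbounded factor.

Several cases are not settled here. We do not treat several nonlinear blocks that observe different parts of the noise, where the adversary solves a decentralized control problem. We do not know whether $J^{\rm L}$ is computable for one full block, or whether it can be approximated within a constant factor for independent blocks. The continuous-time problem is also left open.

\section*{Appendix A}

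{\it Proof of Lemma \ref{lem:save}.} Let $\bar x$ be the stationary state of the limiting model under \eqref{pol}, driven by the same $(\eta,\nu)$ extended to negative times. The process $(\bar x,\eta,\nu)$ is ergodic. The difference $\hat x^*-\bar x$ solves a stable linear recursion with input $(K_t-K)\eta_t$. So its mean square tends to zero, and $T^{-1}\|\hat x^*-\bar x\|_T^2\to0$ almost surely. The same argument applies to the solution $\hat x^\circ$ of \eqref{inn} with $f=0$.

Thus the following relations hold almost surely, with $\mu_i=\langle q_i,\Xi\rangle>0$ and some $\mu_i^\circ\ge|K^{z,i}|^2>0$:
\begin{align*}
&b^i_T:=\|z^{*,i}\|_T^2-\|f^{*,i}\|_T^2=\mu_iT+o(T),\qquad \|z^{\circ,i}\|_T^2=\mu_i^\circ T+o(T),\\
&\|z^*\|_T=O(\sqrt T),\qquad |\hat x_T^*|+|\hat x^\circ_T|=o(\sqrt T).
\end{align*}
The last relation holds because the time averages of $|\hat x_t^*|^2$ and $|\hat x_t^\circ|^2$ converge.

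Under \eqref{save}, we have $z_t=z_t^\circ$ for $t<t_0$, and
$$
z_t=z_t^*+CA^{t-t_0}(\hat x^\circ_{t_0}-\hat x^*_{t_0}),\qquad t\ge t_0 .
$$
The gain bounds are trivial for $T\le t_0$. For $T>t_0$,
\begin{align*}
\|z^i\|_T^2-\|f^i\|_T^2&\ge\|z^{\circ,i}\|_{t_0}^2+b^i_T-b^i_{t_0}-c\|z^*\|_T\,|\hat x^\circ_{t_0}-\hat x^*_{t_0}|\\
&\ge\big(\min(\mu_i,\mu_i^\circ)-\epsilon_{t_0}\big)T,
\end{align*}
where $\epsilon_{t_0}$ does not depend on $T$ and tends to zero almost surely as $t_0\to\infty$. Hence, almost surely, $\Omega_{t_0}$ occurs for all large $t_0$. This gives $\mathbb P(\Omega_{t_0})\to1$.

For fixed $t_0$, the solution of \eqref{inn} under \eqref{save} approaches $\hat x^*$ in mean square. So \eqref{inn2} yields $\E|\tilde e_t|^2\to j+\langle q_e,\Xi\rangle$. Finally, $\tilde e_t$ is a centered Gaussian vector. Its covariance is bounded uniformly in $(t,t_0)$, since $A$ is Schur stable and $\sup_t\E|f_t^*|^2<\infty$. The bound on fourth moments follows. \qed

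\begin{thebibliography}{99}

\bibitem{BB95} T. Ba\c sar and P. Bernhard, {\it $H^\infty$-Optimal Control and Related Minimax Design Problems}, 2nd ed., Birkh\"auser, 1995.

\bibitem{BN01} A. Ben-Tal and A. Nemirovski, {\it Lectures on Modern Convex Optimization}, SIAM, 2001.

\bibitem{BT00} V. D. Blondel and J. N. Tsitsiklis, The boundedness of all products of a pair of matrices is undecidable, {\it Systems Control Lett.}, 41, 2000.

\bibitem{BYDM94} R. D. Braatz, P. M. Young, J. C. Doyle and M. Morari, Computational complexity of $\mu$ calculation, {\it IEEE Trans. Automat. Control}, 39, 1994.

\bibitem{D78} J. C. Doyle, Guaranteed margins for LQG regulators, {\it IEEE Trans. Automat. Control}, 23, 1978.

\bibitem{F97} E. Feron, Analysis of robust $H_2$ performance using multiplier theory, {\it SIAM J. Control Optim.}, 35, 1997.

\bibitem{G10} A. Gattami, Generalized linear quadratic control, {\it IEEE Trans. Automat. Control}, 55, 2010.

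\bibitem{GH24} I. Goldbring and B. Hart, The universal theory of the hyperfinite II$_1$ factor is not computable, {\it Bull. Symb. Log.}, 30, 2024.

\bibitem{HK97} B. Hassibi and T. Kailath, On nonlinear filters for mixed $H^2/H^\infty$ estimation, {\it Proc. American Control Conference}, 1997.

\bibitem{HH17} J. Huang and M. Huang, Robust mean field linear-quadratic-Gaussian games with unknown $L^2$-disturbance, {\it SIAM J. Control Optim.}, 55, 2017.

\bibitem{HJW93} L. P. Hughston, R. Jozsa and W. K. Wootters, A complete classification of quantum ensembles having a given density matrix, {\it Phys. Lett. A}, 183, 1993.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, ${\rm MIP}^*={\rm RE}$, {\it Commun. ACM}, 64(11), 2021; full version arXiv:2001.04383.

\bibitem{LZHM23} B. D. Lee, T. T. C. K. Zhang, H. Hassani and N. Matni, Performance-robustness tradeoffs in adversarially robust control and estimation, arXiv:2305.16415, 2023.

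\bibitem{MKHH24} V. Malik, T. Kargin, J. Hajar and B. Hassibi, Optimal infinite-horizon mixed $H_2/H_\infty$ control, arXiv:2409.20020, 2024.

\bibitem{M93} A. Megretski, Necessary and sufficient conditions of stability: a multiloop generalization of the circle criterion, {\it IEEE Trans. Automat. Control}, 38, 1993.

\bibitem{OU12} O. Ozel and S. Ulukus, Achieving AWGN capacity under stochastic energy harvesting, {\it IEEE Trans. Inform. Theory}, 58, 2012.

\bibitem{P96} F. Paganini, {\it Sets and Constraints in the Analysis of Uncertain Systems}, Ph.D. thesis, California Institute of Technology, 1996.

\bibitem{P99} F. Paganini, Frequency domain conditions for robust $H_2$ performance, {\it IEEE Trans. Automat. Control}, 44, 1999.

\bibitem{PF00} F. Paganini and E. Feron, Linear matrix inequality methods for robust $H_2$ analysis: a survey with comparisons, in {\it Advances in Linear Matrix Inequality Methods in Control}, SIAM, 2000.

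\bibitem{PWTZ26} C.-F. Pai, Y. Watanabe, Y. Tang and Y. Zheng, Policy optimization of mixed $H_2/H_\infty$ control: benign nonconvexity and global optimality, arXiv:2603.04843, 2026.

\bibitem{PUS00} I. R. Petersen, V. A. Ugrinovskii and A. V. Savkin, {\it Robust Control Design Using $H^\infty$ Methods}, Springer, 2000.

\bibitem{R96} A. Rantzer, On the Kalman--Yakubovich--Popov lemma, {\it Systems Control Lett.}, 28, 1996.

\bibitem{Sc05} C. W. Scherer, Relaxations for robust linear matrix inequality problems with verifications for exactness, {\it SIAM J. Matrix Anal. Appl.}, 27, 2005.

\bibitem{S94} J. S. Shamma, Robust stability with time-varying structured uncertainty, {\it IEEE Trans. Automat. Control}, 39, 1994.

\bibitem{St93} A. A. Stoorvogel, The robust $H_2$ control problem: a worst-case design, {\it IEEE Trans. Automat. Control}, 38, 1993.

\bibitem{SAPT02} M. Sznaier, T. Amishima, P. A. Parrilo and J. Tierno, A convex approach to robust $H_2$ performance analysis, {\it Automatica}, 38, 2002.

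\bibitem{ST00} M. Sznaier and J. Tierno, Is set modeling of white noise a good tool for robust $H_2$ analysis?, {\it Automatica}, 36, 2000.

\end{thebibliography}

\end{document}
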